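# Conjugacy of Coxeter elements from one coefficient of a determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Eriksson and K. Eriksson proved that two Coxeter elements of an arbitrary Coxeter group are conjugate if and only if their words are related by rotations and commutations. We give a short proof that uses only the defining relations of the group and elementary linear algebra. We deform the reflection representation along a cycle of the Coxeter graph. One coefficient of the characteristic polynomial then shows how many edges of that cycle a Coxeter word orients forwards, and these numbers determine the word up to rotations and commutations.

## 1. Introduction

Let $S$ be a finite set and let

$$W=\langle\, S \mid s^2=1,\ (st)^{m_{st}}=1\,\rangle$$

be a Coxeter group. Here $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\ne t$, and $m_{st}=\infty$ imposes no relation. Distinct letters $s,t$ are *neighbours* in the Coxeter graph if $m_{st}\ge 3$.

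A *Coxeter word* lists each element of $S$ exactly once. Its product in $W$ is a *Coxeter element*. A *rotation* moves the first letter of a word to the end. A *commutation* exchanges two consecutive letters that are not neighbours. Two Coxeter words are *rotation equivalent* if a sequence of these moves turns one into the other.

A *cycle* is a sequence $C=(t_1,\dots,t_k)$ of $k\ge3$ distinct letters in which $t_i$ and $t_{i+1}$ are neighbours for all $i$, where $t_{k+1}=t_1$. Chords are allowed. For a Coxeter word $w$, put

$$\varepsilon_w(s,t)=\begin{cases}1&\text{if $s$ precedes $t$ in $w$,}\\0&\text{otherwise,}\end{cases}
\qquad\qquad d_w(C)=\sum_{i=1}^k\varepsilon_w(t_i,t_{i+1}).$$

**Theorem.** *For Coxeter words $w$ and $w'$, the following are equivalent.*

* **(a)** *$w$ and $w'$ are rotation equivalent.*
* **(b)** *$w$ and $w'$ represent conjugate elements of $W$.*
* **(c)** *$d_w(C)=d_{w'}(C)$ for every cycle $C$.*

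### Previous work

The equivalence of (a) and (b) is the theorem of Eriksson and Eriksson [7]. The equivalence of (a) and (c) is a statement about graphs, due to Pretzel [15]. The difficulty lies in deducing anything from (b), because the conjugating element is arbitrary.

Trees and cycles were treated by Eriksson and Eriksson in 1994 (see [7]), and cycles with trees attached by Shi [17]. Macauley and Mortveit [12] gave an argument for simply laced groups that builds on Shi's result.

The general proof in [7] compares reduced words for high powers of the two elements. It uses the deletion property, the Matsumoto–Tits theorem on reduced words, and an analysis of braid moves based on dividing the graph into a trunk and limbs. Its main input is Speyer's theorem [18] that, in an infinite irreducible Coxeter group, words with "intervening neighbours", such as powers of Coxeter words, are reduced. That theorem grew out of work of Kleiner and Pelley [11], and it has a shorter proof in [8] by reduction to the affine groups.

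Marquis [13] later gave a geometric proof that powers of Coxeter words in these groups are reduced. In [13, 14] he obtained much more general results on conjugacy and cyclic shifts, using the CAT(0) geometry of the Davis complex.

### What is new

The contribution of this note is a direct proof of (b) ⇒ (c), given by formula (2) below. The resulting proof of the theorem uses no reduced words, length function, root system, classification or Davis complex. It treats finite and infinite groups, connected and disconnected graphs, and all edge labels at once. It also gives a stronger conclusion: the characteristic polynomial in a single representation of dimension $|S|$ separates the conjugacy classes of Coxeter elements (Section 4).

The other ingredients are classical.

* Non-symmetric reflection representations appear in Vinberg [19] and in [2, Chapter 4]. Their dependence on the cycles of the graph is studied in [3, 10].
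* The determinant formula in Lemma 2 goes back to Coxeter [5]; see also [4, 9].
* Characteristic polynomials of Coxeter elements were used for cycle graphs in [1, 6, 17].
* The proof of (c) ⇒ (a) is a standard height-function argument; compare [15, 16].

We prove all of these in the form needed, so the argument depends on no cited result. To my knowledge, the use of a deformation parameter to isolate one directed cycle of an arbitrary Coxeter graph, and so prove the theorem, is new.

## 2. Two classical computations

For $s\neq t$ put $b_{st}=2\cos(\pi/m_{st})$, with $b_{st}=2$ if $m_{st}=\infty$. Thus $b_{st}\ne0$ exactly when $s$ and $t$ are neighbours. Choose real numbers $q_{st}$ with $q_{st}q_{ts}=1$, and put $a_{st}=q_{st}b_{st}$.

Let $\rho(s)$ be the linear map of $\mathbb R^S$ that changes only the $s$-coordinate of a vector $v$, by the rule

$$v_s\ \longmapsto\ -v_s+\sum_{t\ne s}a_{st}v_t .$$

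**Lemma 1.** *The maps $\rho(s)$ define a representation $\rho$ of $W$.*

*Proof.* Clearly $\rho(s)^2=I$. Write $\rho(s)v=v+f_s(v)e_s$, where $e_s$ is the standard basis vector and $f_s(v)=-2v_s+\sum_{t\neq s}a_{st}v_t$.

Let $s\ne t$ with $m=m_{st}<\infty$. On the plane $E$ spanned by $e_s,e_t$, the pair of forms $(f_s,f_t)$ has determinant $4-a_{st}a_{ts}=4\sin^2(\pi/m)\neq0$. Hence $\mathbb R^S=E\oplus(\ker f_s\cap\ker f_t)$. The product $\rho(s)\rho(t)$ fixes the second summand pointwise and acts on $E$ by

$$\begin{pmatrix}-1&a_{st}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a_{ts}&-1\end{pmatrix}.$$

If $m=2$, this matrix is $-I$. If $m\ge3$, it has determinant $1$ and trace $a_{st}a_{ts}-2=2\cos(2\pi/m)$, so it has the distinct eigenvalues $e^{\pm2\pi i/m}$. In both cases $(\rho(s)\rho(t))^m=I$. ∎

**Lemma 2.** *For a Coxeter word $w$ we have $\det(xI-\rho(w))=\det M_w$, where $M_w$ is the $S\times S$ matrix with entries*

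$$(M_w)_{ss}=x+1,\qquad (M_w)_{st}=-a_{st}\,x^{\varepsilon_w(s,t)}\quad(s\ne t). \tag{1}$$

*Proof.* Order $S$ as in $w$. Let $U$ and $L$ be the strictly upper and strictly lower triangular parts of $(a_{st})$. To compute $v'=\rho(w)v$, we update each coordinate once, from last to first. When a coordinate is updated, the later coordinates already have their new values and the earlier ones still have their old values. Thus $v'=-v+Uv'+Lv$, that is, $(I-U)\rho(w)=L-I$. Therefore

$$(I-U)(xI-\rho(w))=(x+1)I-xU-L=M_w,$$

and $\det(I-U)=1$. ∎

## 3. Proof of the theorem

### (a) ⇒ (b)

A commutation does not change the group element, and a rotation conjugates it by its first letter.

### (b) ⇒ (c)

Fix a cycle $C=(t_1,\dots,t_k)$. For real $q\neq0$, take

$$q_{t_it_{i+1}}=q,\qquad q_{t_{i+1}t_i}=q^{-1}\qquad(1\le i\le k),$$

and $q_{st}=1$ for all other pairs. Conjugate elements have the same characteristic polynomial in every representation. So Lemmas 1 and 2 give $\det M_w=\det M_{w'}$ for every $q\ne0$, and hence as elements of $\mathbb R[x,q,q^{-1}]$. It suffices to recover $d_w(C)$ from $\det M_w$.

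Expand $\det M_w$ as a sum over permutations of $S$. Exactly $k$ entries of $M_w$ carry the factor $q$, namely those in positions $(t_i,t_{i+1})$. Every other entry carries $q^{-1}$ or does not involve $q$. A term of degree $k$ in $q$ must therefore use all $k$ of these entries. Its permutation is the $k$-cycle $t_i\mapsto t_{i+1}$, of sign $(-1)^{k-1}$, times an arbitrary permutation of the letters outside $C$.

Let $N_w(x)$ be the principal submatrix of $M_w$ on the letters outside $C$. It does not involve $q$. By (1), the coefficient of $q^k$ is

$$[q^k]\det M_w\;=\;-\Big(\prod_{i=1}^k b_{t_it_{i+1}}\Big)\;x^{d_w(C)}\;\det N_w(x), \tag{2}$$

where an empty determinant is $1$. The product of the $b$'s is nonzero. Also $\det N_w(0)=1$, since $N_w(0)$ is triangular with ones on the diagonal when the letters are ordered as in $w$.

Hence **$d_w(C)$ is the lowest exponent of $x$ in the coefficient of $q^k$ in $\det M_w$.** The same holds for $w'$, so $d_w(C)=d_{w'}(C)$.

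### (c) ⇒ (a)

For neighbours $s,t$, put $\delta(s,t)=\varepsilon_w(s,t)-\varepsilon_{w'}(s,t)$. Then $\delta(t,s)=-\delta(s,t)$, and by (c) the sum of $\delta$ around any cycle is zero. Every closed walk decomposes into cycles and back-and-forth steps, so the sum of $\delta$ along any closed walk is zero too.

Choose a base vertex in each component of the graph, and let $h(s)$ be the sum of $\delta$ along any walk from $s$ to its base vertex. After adding a constant, we obtain a function $h\colon S\to\mathbb Z_{\ge0}$ with

$$\varepsilon_w(s,t)-\varepsilon_{w'}(s,t)=h(s)-h(t)\qquad\text{for all neighbours }s,t. \tag{3}$$

We show by induction on $\sum_s h(s)$ that any two Coxeter words admitting such a function are rotation equivalent.

If $h=0$, then $w$ and $w'$ put each pair of neighbours in the same order. The first letter of $w'$ is then preceded in $w$ by none of its neighbours, so commutations bring it to the front of $w$. Repeating this with the remaining letters turns $w$ into $w'$.

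If $h\ne0$, let $s$ be the first letter of $w$ at which $h$ attains its maximum. A neighbour $t$ preceding $s$ in $w$ would make the right side of (3) positive and the left side at most $0$. So there is no such neighbour, and we can commute $s$ to the front of $w$ and then rotate it to the end. This changes $\varepsilon_w(s,t)$ from $1$ to $0$ for every neighbour $t$ of $s$, and preserves the order of the other letters. Thus (3) holds for the new word once $h(s)$ is lowered by $1$. The new function is still nonnegative, so the induction hypothesis applies. ∎

## 4. An example and a strengthening

The parameter $q$ cannot be dropped. If all $q_{st}=1$, reversing $w$ transposes $M_w$ and so preserves the characteristic polynomial. However, reversal replaces $d_w(C)$ by $k-d_w(C)$.

For example, let $S=\{r,s,t\}$ with all three labels equal to $3$, and take $C=(r,s,t)$. Then

$$\det M_{rst}=x^3-q^3x^2-q^{-3}x+1,\qquad \det M_{tsr}=x^3-q^{-3}x^2-q^{3}x+1 .$$

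These polynomials agree at $q=1$. Their coefficients of $q^3$ are $-x^2$ and $-x$, in accordance with $d_{rst}(C)=2$ and $d_{tsr}(C)=1$. So $rst$ and $tsr$ are not conjugate.

A generic choice of parameters handles all cycles at once.

**Corollary.** *There is a representation $\rho\colon W\to GL(\mathbb R^S)$ such that two Coxeter elements are conjugate in $W$ if and only if their images have the same characteristic polynomial.*

*Proof.* Use one independent variable $q_{st}=q_{ts}^{-1}$ for each edge of the Coxeter graph. Suppose $w$ and $w'$ represent non-conjugate elements. By the theorem, $d_w(C)\neq d_{w'}(C)$ for some cycle $C$. By (2), the difference $\det M_w-\det M_{w'}$ has a nonzero specialization. So the coefficient of some power of $x$ in this difference is a nonzero Laurent polynomial in the edge variables.

There are finitely many pairs $(w,w')$, so we can give the variables positive real values at which none of these Laurent polynomials vanishes. By Lemmas 1 and 2, the resulting representation has the required property. ∎
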